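\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\TO}{{\mathbf T}_0}
\newcommand{\MID}{{\mathbf{MID}}}
\newcommand{\UMID}{{\mathbf{UMID}}}
\newcommand{\BI}{{\mathbf{BI}}}
\newcommand{\ACA}{{\mathbf{ACA}}_0}
\newcommand{\SAC}{\Sigma^1_2\mbox{-}{\mathbf{AC}}}
\newcommand{\PCA}{\Pi^1_2\mbox{-}{\mathbf{CA}}}
\newcommand{\OCA}{\Pi^1_1\mbox{-}{\mathbf{CA}}_0}
\newcommand{\Stab}{{\mathbf{Stab}}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\Exh}{{\mathbf{Exh}}}
\newcommand{\lfp}{{\mathbf{lfp}}}
\newcommand{\CA}{{\mathrm{CA}}}
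\newcommand{\WF}{{\mathrm{WF}}}
\newcommand{\TI}{{\mathrm{TI}}}
\newcommand{\Prog}{{\mathrm{Prog}}}
\newcommand{\HJ}{{\mathrm{HJ}}}
\newcommand{\Part}{{\mathrm{Part}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\dom}{\mathop{\mathrm{dom}}}
\newcommand{\pd}{{\mathrm{pd}}}
\newcommand{\MMo}{{\mathfrak M}}
\newcommand{\rel}{\Vdash}
\newcommand{\paar}[1]{\langle #1\rangle}

\begin{document}

\title{Explicit mathematics and the strength of monotone inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1982 Feferman asked for the strength of his theory $\TO$ of explicit mathematics augmented by the principle $\MID$, which provides a least fixed point for every monotone operation on classifications. The exact results obtained since then concern subsystems in which inductive generation is restricted. We answer the question for the full theory $\TO$ with classical logic. The theorems of second order arithmetic provable in $\TO+\MID$ are axiomatized by bar induction together with the statement that every set $X$ lies in a countable $\beta$-model of $\Sigma^1_2$ choice and of $\Pi^1_2$ comprehension with $X$ as the only set parameter. For the uniform principle $\UMID$ we show that $\TO+\UMID$ and $\PCA+\BI$ prove the same $\Pi^1_3$ sentences.
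\\[1ex]
Keywords: Explicit mathematics, monotone inductive definitions, bar induction, realizability, proof-theoretic strength\\
MSC2020: 03F50; 03F35; 03F25; 03D65; 03D70
\end{abstract}

\section{Introduction}
Feferman \cite{fef75} devised explicit mathematics, with its main theory $\TO$, as a framework for Bishop's mathematics and for generalized recursion theory. The inductive definitions built into $\TO$ are accessible parts of relations. In \cite{fef82} he considered adding least fixed points of arbitrary monotone operations and asked: ``What is the strength of $\TO+\MID$?'' (p.~88).

Takahashi \cite{tak} constructed models of $\TO+\MID$ which give the upper bound $\PCA+\BI$, and Rathjen \cite{ra96} showed that $\MID$ adds strength to $\TO$. Exact results were then found for the subsystem $\TO{\restriction}$, in which induction on $\N$ and on accessible parts is available for classifications only. Gla{\ss}, Rathjen and Schl\"uter \cite{grs} characterized $\TO{\restriction}+\MID$ by $\Sigma^1_2$ choice plus parameter-free $\Pi^1_2$ comprehension. Rathjen \cite{ra98,ra99} proved that $\TO{\restriction}+\UMID_{\N}$ has the strength of $\PCA_0$, and Tupailo \cite{tup04} extended this to intuitionistic logic. These results have counterparts with full induction on $\N$; see \cite{ra16} for a survey. The models of \cite{ra99} also bound $\TO+\UMID_{\N}$ by $\PCA+\BI$. To our knowledge, however, the strength of none of these principles has been determined over $\TO$ itself.

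We shall determine it for all three. {\em Throughout, the logic of $\TO$ is classical}, as in \cite{ra96,grs,ra98,ra99}. The second order part of $\TO+\MID$ turns out to be exactly $\BI+\Stab$, where $\Stab$ is the statement about $\beta$-models given in the abstract. This theory lies strictly between $\SAC+\BI$ with parameter-free $\Pi^1_2$ comprehension and $\PCA_0$. The theories $\TO+\UMID_{\N}$ and $\TO+\UMID$ both have the same $\Pi^1_3$ theorems as $\PCA+\BI$.

The method comes from Rathjen's proof \cite{lpo} that the limited principle of omniscience does not strengthen constructive set theory. There, realizability based on recursion in a type-2 object validates omniscience for $\N$ along with choice and transfinite induction, and the computation relation is made into a set by taking it from a countable coded model. We carry out such a realizability interpretation inside $\TO$. It supplies the total operations to which the fixed point principles are applied. The passage to a coded model is used to analyze divergent computations, and again for the upper bound.

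To get from classical to semi-intuitionistic proofs we use the translation of Coquand and Hofmann \cite{ch} and Avigad \cite{avigad}. Sato \cite{sato} already combined a translation of this kind with realizability to interpret $\SAC+\BI$ in $\TO$; see also Tupailo \cite{tup01}. Further debts are recorded where they arise.

Here are the principles in question. Capital letters range over classifications.

\begin{definition}{\em
An object $f$ is a {\em monotone operation} if $fX$ is a classification for every $X$, and $X\subseteq Y$ implies $fX\subseteq fY$. A {\em least fixed point} of $f$ is a $Y$ with $fY\subseteq Y$ and $\forall X\,(fX\subseteq X\to Y\subseteq X)$.

$\MID$ states that every monotone operation has a least fixed point. $\UMID$ states, for a new constant $\lfp$, that $\lfp f$ is a least fixed point of $f$ whenever $f$ is a monotone operation. $\UMID_{\N}$ is $\UMID$ with ``classification'' replaced everywhere by ``subclassification of $\N$''.
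}\end{definition}

If $Y$ is a least fixed point of a monotone $f$, then $f(fY)\subseteq fY$, so $Y$ and $fY$ have the same elements. It follows that $\TO+\UMID$ proves $\UMID_{\N}$ with $\lambda f.\lfp(\lambda X.f(X\cap\N))$ in the role of $\lfp$.

\section{The theories $\BI$ and $\TO$}
Our reference for second order arithmetic, with language ${\mathcal L}_2$, is \cite{SOSA}. All classical ${\mathcal L}_2$ theories below include $\ACA$. We use a bijective pairing function with $i\le\paar{i,c}$ and put $(X)_n=\{m\mid\paar{n,m}\in X\}$. Let
\begin{eqnarray*}
\Prog(\prec,F)&:=&\forall n\,[\forall m\,(m\prec n\to F(m))\to F(n)],\\
\TI(\prec,F)&:=&\Prog(\prec,F)\to\forall n\,F(n),
\end{eqnarray*}
and $\WF(\prec):=\forall X\,\TI(\prec,X)$. The theory $\BI$ has the axioms $\WF(\prec)\to\TI(\prec,F)$ for arithmetical $\prec$ and arbitrary $F$. They imply full induction on $\N$. The scheme $\SAC$ is
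$$\forall n\,\exists Z\,\theta(n,Z)\to\exists Y\,\forall n\,\theta(n,(Y)_n)$$
for $\theta$ in $\Sigma^1_2$ or, equivalently, in $\Pi^1_1$. The theory $\SAC_0$ is finitely axiomatizable.

We count a formula as $\Pi^1_1$ if it is equivalent in $\ACA$ to one of the form $\forall X\alpha$ with $\alpha$ arithmetical. The following facts are standard.

\begin{theorem}\label{facts}
\begin{itemize}
\item[(i)] For each $\Pi^1_1$ formula $\theta$ there is a linear order $L$, arithmetically defined from the free variables of $\theta$, such that $\ACA$ proves that $\theta$ holds iff $L$ is a well-order.
\item[(ii)] $\OCA$ proves that, of any two well-orders, one is isomorphic to an initial segment of the other.
\item[(iii)] For each $\Pi^1_1$ formula $\theta(Z)$ there is a $\Pi^1_1$ formula $\theta^*(Z)$ with the same parameters such that $\OCA$ proves $\theta^*\to\theta$ and $\exists Z\theta\to\exists!Z\theta^*$.
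\item[(iv)] $\OCA$ proves that every countable coded $\beta$-model satisfies $\BI$, and that a countable Turing ideal closed under the hyperjump $\HJ$ is a $\beta$-model.
\item[(v)] $\PCA_0$ proves $\SAC_0$, which proves $\OCA$.
\end{itemize}
\end{theorem}
\prf See \cite{SOSA}, Sections V.1, V.2, VI.2, VII.1--2 and VII.6, respectively. \qed

A {\em Suslin formula} is one built from $\Pi^1_1$ formulae by connectives and number quantifiers. Suslin formulae are absolute for $\beta$-models. In $\SAC_0$ the class $\Sigma^1_2$ is closed under number quantifiers, and hence contains them.

Fix a universal $\Pi^1_1$ formula $\upsilon(n,Z,X)$, whose index $n$ absorbs number parameters primitive recursively. We say that $Z$ {\em solves the problem} $P$ if
$$\pi(P,Z)\;:\Leftrightarrow\;\forall n\in(P)_0\;\upsilon(n,Z,(P)_1).$$
For every $\Pi^1_1$ formula $\theta(Z)$ there is a problem whose solutions are the $Z$ with $\theta(Z)$. It is arithmetically defined from the parameters of $\theta$, and these are recursive in it. In particular there is a problem $P\sqcup Q$ whose solutions are those of $P$ together with those of $Q$.

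\begin{definition}{\em
An {\em AC-model} is a countable coded $\beta$-model of $\SAC_0$. This is a $\Pi^1_1$ property of the code. $\CA(X)$ says that $\{n\mid\exists Z\,\upsilon(n,Z,X)\}$ exists. $\Stab$ is the $\Pi^1_3$ sentence
$$\forall X\,\exists M\,[M\mbox{ is an AC-model}\;\wedge\;X\in M\;\wedge\;M\models\CA(X)].$$
}\end{definition}

Thus $\CA(X)$ expresses $\Pi^1_2$ comprehension with $X$ as the only set parameter. Since $\Stab$ puts every set into a coded $\beta$-model, it implies $\OCA$.

\begin{lemma}\label{kondo}
$\SAC_0+\CA(X)$ proves that $X$ belongs to an AC-model $M$ which satisfies all true $\Sigma^1_2$ statements with parameters in $M$.
\end{lemma}
\prf Let $C=\{n\mid\exists Z\,\upsilon(n,Z,X)\}$. By choice, form the sequence of the unique $Z_n$ with $\upsilon^*(n,Z_n,X)$, for $n\in C$. Let $M$ consist of the sets $(Z_n)_0$. Suppose that $\exists Y\,\theta(Y,X,(Z_{n_1})_0,\ldots,(Z_{n_k})_0)$, where $\theta$ is $\Pi^1_1$. The condition
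$$\theta((Z)_0,X,((Z)_1)_0,\ldots,((Z)_k)_0)\;\wedge\;\bigwedge_{i=1}^k\upsilon^*(n_i,(Z)_i,X)$$
on $Z$ then has an index $n\in C$, and $(Z_n)_0$ is a witness in $M$. Consequently $M$ is a $\beta$-model of $\ACA$ containing $X$. If $M\models\forall n\exists Z\,\theta(n,Z)$ for a $\Pi^1_1$ formula $\theta$, then this is true. So $\exists Y\forall n\,\theta(n,(Y)_n)$ is true and has a witness in $M$. \qed

For $\TO$ we use the axioms listed in \cite[\S2]{ra16}. The objects form a partial combinatory algebra with pairing $(a,b)$, numerals and definition by cases. Some objects are classifications, and different classifications may have the same elements. $\N$ is a classification, and induction on $\N$ holds for all formulae. The remaining axioms are these.
\begin{itemize}
\item {\em Elementary comprehension.} If classification variables occur in $\varphi$ only free and only to the right of $\in$, then $\{x\mid\varphi\}$ is a classification, obtained by applying a constant to the parameters.
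\item {\em Join.} If $fx$ is a classification for all $x\in A$, then ${\mathbf j}(A,f)$ is a classification whose elements are the $(x,y)$ with $x\in A$ and $y\in fx$.
\item {\em Inductive generation.} Call $F$ closed if $\forall x\in A\,[\forall y\,((y,x)\in B\to F(y))\to F(x)]$. The accessible part ${\mathbf i}(A,B)$ is a closed classification, and its elements satisfy every formula $F$ that is closed in this sense.
\end{itemize}
In $\TO$, a {\em set} is a subclassification of $\N$. We regard ${\mathcal L}_2$ as a sublanguage by letting its variables range over $\N$ and over sets. Equations between sets are meant extensionally.

\begin{lemma}\label{basic} The following hold provably in $\TO$.
\begin{itemize}
\item[(i)] $\WF(\prec)\to\TI(\prec,F)$, for arithmetical $\prec$ and every formula $F$ of $\TO$.
\item[(ii)] For each Suslin formula $\theta(n)$, an operation sends the parameters to the set $\{n\mid\theta(n)\}$.
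\item[(iii)] For each arithmetical $\alpha(Z)$, an operation sends the parameters to a set which satisfies $\alpha$ if any set does.
\end{itemize}
In particular $\TO$ contains $\OCA+\BI$.
\end{lemma}
\prf For arithmetical $\theta$, (ii) is elementary comprehension. By inductive generation, $\WF(\prec)$ is equivalent to $\N\subseteq{\mathbf i}(\N,\prec)$, and (i) follows. If $\theta(n)$ is $\Pi^1_1$, take the orders $L_n$ of Theorem \ref{facts}(i). Then $\{n\mid\theta(n)\}$ is elementary in the join of their accessible parts. A Suslin formula is arithmetical in finitely many such sets. For (iii), Kleene's normal form gives a tree whose paths encode the $Z$ with $\alpha(Z)$, and its leftmost path is defined by a Suslin formula. \qed

\section{Recursion in a type-2 object}
Lemma \ref{basic} lets an operation produce a classification whose only element is the truth value of a $\Pi^1_1$ statement. It does not produce the truth value itself, which is what a realizer of omniscience has to do. We therefore change the notion of application. In this section and the next we argue in $\TO$.

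\begin{definition}{\em
$a\cdot b\simeq c$ means that $ab$ is a classification whose only element is $c$. We associate $\cdot$ to the left. A {\em program} is a term built with $\cdot$ from closed application terms. An object {\em can be computed} from certain data if it is the value of a fixed program applied, in this sense, to the tuple of the data.
}\end{definition}

\begin{lemma}\label{rec}
\begin{itemize}
\item[(i)] There are $K,S$ such that $K\cdot a\cdot b\simeq a$, $S\cdot a\cdot b$ is always defined, and $(a\cdot c)\cdot(b\cdot c)\simeq z$ implies $S\cdot a\cdot b\cdot c\simeq z$.
\item[(ii)] If $gx$ is defined, it can be computed from $g,x$.
\item[(iii)] Let $\theta(n)$ be a Suslin formula. From its parameters one can compute $0$ if $\neg\exists n\,\theta(n)$, and otherwise $n+1$ for the least $n$ with $\theta(n)$.
\item[(iv)] If $A$ is a set and $e\cdot n$ is a set for all $n\in A$, then the set $\{\paar{n,m}\mid n\in A\wedge m\in e\cdot n\}$ can be computed from $A,e$.
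\item[(v)] From $e$ one can compute an $f$ such that, whenever $e\cdot x$ is a classification, $fx$ is a classification with the same elements.
\end{itemize}
\end{lemma}
\prf Elementary comprehension gives an operation $x\mapsto\{x\}$. With join it gives the unions $\bigcup_{x\in A}hx=\{z\mid\exists x\,(x,z)\in{\mathbf j}(A,h)\}$. For (i) put
$$K=\lambda a.\{\lambda b.\{a\}\},\qquad S=\lambda a.\Bigl\{\lambda b.\bigl\{\lambda c.\textstyle\bigcup_{u\in ac}\bigcup_{v\in bc}uv\bigr\}\Bigr\}.$$
For (ii) use $(g,x)\mapsto\{gx\}$. In (iii), the singleton of the required number is elementary in $\{n\mid\theta(n)\}$. In (iv), $B={\mathbf j}(A,e)$ consists of the pairs $(n,e\cdot n)$. The join over $B$ of the second projection consists of the $((n,e\cdot n),m)$ with $m\in e\cdot n$, and the required set is elementary in it. For (v) take $f=\lambda x.\bigcup_{y\in ex}y$. \qed

By (iii) and (iv), this notion of computation includes the type-2 object $E$ of \cite{lpo}, which searches a total function for a zero, and also the Suslin functional.

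From (i) we obtain abstraction in the usual way: $\Lambda x.t$ is always defined, and $t(a)\simeq z$ implies $(\Lambda x.t)\cdot a\simeq z$. We also obtain a recursion theorem. Given $t(y,x)$, put $w=\Lambda y.\Lambda x.t(y\cdot y,x)$ and $r=w\cdot w$. Then $r$ is defined and
$$t(r,a)\simeq z\;\to\;r\cdot a\simeq z.$$
The converse implications will never be needed. Using (ii), (iii) and dummy abstractions, programs may branch on Suslin formulae, and only the selected branch has to converge. Convergence of recursive programs will be proved by transfinite induction. This is where unrestricted inductive generation enters.

\section{Monotone inductive definitions in $\TO$}
We next show that a fixed point of a monotone operation forces a certain non-monotone process to terminate. Simulating non-monotone by monotone induction goes back to Harrington and Kechris \cite{hk}, and it is central to the lower bounds of \cite{ra96,grs,ra98}. The operation used here is given by a direct lexicographic construction.

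\begin{definition}{\em
Let $\theta(n,Z)$ be $\Pi^1_1$, possibly with parameters. Put $\dom W=(W)_0$ and define the $\Pi^1_1$ formulae
\begin{eqnarray*}
\Part_\theta(W)&:\Leftrightarrow&\forall n\in\dom W\;\theta(n,(W)_{n+1}),\\
\Ext_\theta(W,W')&:\Leftrightarrow&\Part_\theta(W')\wedge\dom W'\not\subseteq\dom W.
\end{eqnarray*}
We call $\theta$ {\em extendible} if for every $W$ with $\Part_\theta(W)$ and $0\notin\dom W$ there is a $W'$ with $\Ext_\theta(W,W')$. An {\em extender} for $\theta$ is an $e$ such that, for every such $W$, $e\cdot W$ is such a $W'$.
}\end{definition}

If $W$ is a counterexample to extendibility, then $\dom W=\{n\mid\exists Z\,\theta(n,Z)\}$. So $\ACA$ proves
\begin{equation}\label{dich}
\theta\mbox{ is extendible, or }\{n\mid\exists Z\,\theta(n,Z)\}\mbox{ exists and does not contain }0.
\end{equation}
Note that an extender need not respect extensional equality of sets.

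\begin{theorem}\label{fix}
$\TO$ proves the following. From an extender $e$ for $\theta$ and the parameters of $\theta$ one can compute a monotone operation $f$ whose values are sets. From these data and any set $Y$ with $fY=Y$ one can compute a set $Z$ with $\theta(0,Z)$.
\end{theorem}
\prf All computations are relative to $e$ and the parameters.

{\em Step 1: stages.} Let $L(n,Z)$ be the linear order attached to $\theta(n,Z)$ by Theorem \ref{facts}(i). The letters $R,S$ range over well-orders. Put
$$U_S=\{n\mid\exists Z\;(L(n,Z)\mbox{ embeds into }S)\}.$$
This is $\Sigma^1_1$ in $S$. By Lemmas \ref{basic} and \ref{rec}(iv), we can compute from $S$ a set $W_S$ with $\Part_\theta(W_S)$ and $\dom W_S=U_S$. If $S$ embeds into $R$ then $U_S\subseteq U_R$, so the sets $U_S$ form a chain. Let $U$ be the class of numbers lying in some $U_S$, and define
$$m\prec n\;:\Leftrightarrow\;\exists S\,(m\in U_S\wedge n\notin U_S).$$
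Since the $U_S$ form a chain, each of them is closed under $\prec$-predecessors, and so $\prec$ is transitive. Directly from the definition,
\begin{equation}\label{cotr}
m\prec n\;\to\;m\prec k\,\vee\,k\prec n.
\end{equation}
If $n\in U_R$ and $S$ witnesses $m\prec n$, then $R$ does not embed into $S$, so $S$ is isomorphic to a proper initial segment of $R$. Hence the restriction of $\prec$ to $U_R$ is a set which can be computed from $R$. It is well-founded, as $n$ can be ranked by the shortest initial segment $S$ of $R$ with $n\in U_S$. Thus $\pd(n)=\{m\mid m\prec n\}$ is a set for $n\in U$, and $\prec$-induction on $U$ holds for all formulae.

From $S$ we compute a well-order $S^+$. If $0\in U_S$, let $S^+=S$. Otherwise let $W'=e\cdot W_S$, take the least $n\in\dom W'\setminus U_S$, and let $S^+=L(n,(W')_{n+1})$. Then
\begin{equation}\label{plus}
0\in U_{S^+}\;\vee\;U_{S^+}\not\subseteq U_S.
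\end{equation}
Let $H$ be the class of $n\in U$ with $0\not\prec n$. It is closed under predecessors, and
\begin{equation}\label{step}
n\in H\;\wedge\;\pd(n)\subseteq U_S\;\to\;n\in U_{S^+}.
\end{equation}
Indeed, $n\notin U_{S^+}$ would give $U_{S^+}\subseteq\pd(n)$, contradicting both alternatives of (\ref{plus}).

{\em Step 2: the correct part of a set.} Given a set $X$, call $n\in U$ {\em $X$-correct} if $(X)_n=\pd(n)$. Let $G_X$ be the class of those $n\in H$ all of whose predecessors are $X$-correct. It is closed under predecessors. We claim that a well-order $R_X$ with $G_X\subseteq U_{R_X}$ can be computed from $X$.

Let $m\lhd n$ mean $m\in(X)_n$, and let $A$ be the accessible part of $\lhd$. Use the recursion theorem and Lemma \ref{rec}(iv) to define
$$S_n\;\simeq\;\Bigl(\sum_{m\lhd n}S_m\Bigr)^+,$$
where the summands are arranged in the natural order of their indices. We show by induction on $n\in A$ that $S_n$ is defined and is a well-order, and that $n\in U_{S_n}$ if $n$ is an $X$-correct member of $G_X$. The first part is immediate. In the second, the $\lhd$-predecessors of $n$ are its $\prec$-predecessors. They are $X$-correct members of $G_X$, so the induction hypothesis and (\ref{step}) apply.

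By $\prec$-induction, every $X$-correct member of $G_X$ lies in $A$. Hence (\ref{step}) shows that $R_X=(\sum_{n\in A}S_n)^+$ is as claimed.

{\em Step 3: the operation.} Call $X$ {\em deficient} if $\pd(n)\not\subseteq(X)_n$ for some $n\in G_X$. Define $F(X)$ by
$$(F(X))_n=\begin{cases}
\pd(n)&\mbox{if }n\in G_X,\\
\emptyset&\mbox{if $n\notin G_X$ and $X$ is deficient,}\\
\N&\mbox{if $n\notin G_X$ and $X$ is not deficient.}
\end{cases}$$
Both $G_X$ and $F(X)$ are arithmetical in $X$, $U_{R_X}$ and the restriction of $\prec$ to $U_{R_X}$. So $F(X)$ can be computed from $X$, and Lemma \ref{rec}(v) yields an $f$ with $fX=F(X\cap\N)$ for every classification $X$. To prove monotonicity, let $X\subseteq X'$ be sets.

Suppose $X$ is not deficient. We show $G_{X'}\subseteq G_X$ by $\prec$-induction. If $n\in G_{X'}$ and $m\prec n$, then $m\in G_X$ by the induction hypothesis, so
$$\pd(m)\subseteq(X)_m\subseteq(X')_m=\pd(m).$$
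Thus $n\in G_X$. It follows that $X'$ is not deficient either. The columns of $F(X)$ and $F(X')$ agree on $G_{X'}$, and all other columns of $F(X')$ are $\N$. So $F(X)\subseteq F(X')$.

Suppose $X$ is deficient. We need $\pd(n)\subseteq(F(X'))_n$ for $n\in G_X$. This is clear if $X'$ is not deficient. Otherwise take $k\in G_{X'}$ with $\pd(k)\not\subseteq(X')_k$. Then $k$ is not $X$-correct, so $k\not\prec n$. By (\ref{cotr}), every predecessor of $n$ is a predecessor of $k$, and hence is $X'$-correct. So $n\in G_{X'}$, as required.

{\em Step 4: fixed points.} Let $F(Y)=Y$. Then every member of $G_Y$ is $Y$-correct, and $\prec$-induction gives $H\subseteq G_Y\subseteq U_R$, where $R=R_Y$. If $k\in U_{R^+}\setminus U_R$, then $k\notin H$, so $0\prec k$ and $0\in U_{R^+}$. By (\ref{plus}), therefore, $0\in U_{R^+}$ in any case. Take $Z=(W_{R^+})_1$. \qed

\section{Realizability}
Extenders will be extracted from classical proofs by way of a semi-intuitionistic theory.

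\begin{definition}{\em
The theory $\HH$ has the variables and terms of ${\mathcal L}_2$. For every ${\mathcal L}_2$ formula $\theta$ it has a prime formula $[\theta]$ with the same free variables; substitution is performed inside the brackets. Its logic is intuitionistic, with $[0=1]$ as falsum. Its axioms are as follows, where $A,B$ are arbitrary formulae of $\HH$ and $v$ is a variable of either sort.
\begin{itemize}
\item[(H1)] $[\theta_1]\wedge\ldots\wedge[\theta_k]\to[\theta]$, if $k\ge0$ and $\ACA\vdash\theta_1\wedge\ldots\wedge\theta_k\to\theta$.
\item[(H2)] $[\theta]\vee[\neg\theta]$, for $\theta$ in $\Pi^1_1$.
\item[(H3)] $[\exists v\,\alpha]\to\exists v\,[\alpha]$, for arithmetical $\alpha$.
\item[(H4)] $\forall n\,(A(n)\vee B(n))\to\exists n\,A(n)\vee\forall n\,B(n)$.
\item[(H5)] $\forall n\,\exists Z\,[\theta(n,Z)]\to\exists Y\,[\forall n\,\theta(n,(Y)_n)]$.
\item[(H6)] $[\WF(\prec)]\wedge\forall n\,\bigl(\forall m\,([m\prec n]\to A(m))\to A(n)\bigr)\to\forall n\,A(n)$, for arithmetical $\prec$.
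\end{itemize}
The {\em exhaustion scheme} $\Exh$ consists of the formulae
$$\forall W\,\bigl([\Part_\theta(W)\wedge0\notin\dom W]\to\exists W'\,[\Ext_\theta(W,W')]\bigr)\;\to\;\exists Z\,[\theta(0,Z)]$$
with $\theta$ in $\Pi^1_1$.
}\end{definition}

(H4) is the form of omniscience realized in \cite{lpo}. By (H1) and (H3), arithmetically defined sets are available in $\HH$.

\begin{definition}{\em
In $\TO$ define
\begin{eqnarray*}
e\rel[\theta]&\mbox{iff}&\theta\\
e\rel A\wedge B&\mbox{iff}&e=(a,b)\mbox{ with $a\rel A$ and $b\rel B$}\\
e\rel A_0\vee A_1&\mbox{iff}&e=(i,a)\mbox{ with $i\in\{0,1\}$ and $a\rel A_i$}\\
e\rel A\to B&\mbox{iff}&\forall a\,(a\rel A\;\to\;e\cdot a\rel B)\\
e\rel\forall v\,A(v)&\mbox{iff}&\forall v\;e\cdot v\rel A(v)\\
e\rel\exists v\,A(v)&\mbox{iff}&e=(v,a)\mbox{ with }a\rel A(v).
\end{eqnarray*}
Here $v$ ranges over $\N$ or over sets, according to its sort, and $t\rel A$ includes the assertion that $t$ is defined.
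}\end{definition}

\begin{theorem}\label{sound}
If $\HH\vdash A(\vec v\,)$, there is a program $t$ with $\TO\vdash\forall\vec v\;t\cdot(\vec v\,)\rel A(\vec v\,)$. The same holds for $\HH+\Exh$ and $\TO+\UMID_{\N}$.
\end{theorem}
\prf Intuitionistic logic is realized as usual by abstraction, pairing and definition by cases. (H1) has a trivial realizer, and (H2) and (H3) are realized by Lemmas \ref{rec}(iii) and \ref{basic}(iii).

Let $e$ realize the premise of (H4), and write $e\cdot n=(i_n,a_n)$. Lemma \ref{rec}(iv), applied to $n\mapsto\{i_n\}$, computes the graph of $n\mapsto i_n$. By Lemma \ref{rec}(iii) we can then return $(0,(n,a_n))$ for the least $n$ with $i_n=0$ if there is one, and $(1,\Lambda n.a_n)$ otherwise. (H5) is realized by Lemma \ref{rec}(iv).

For (H6), assume $\WF(\prec)$ and let $g$ realize the second premise. Apply the recursion theorem to
$$r\cdot n\simeq g\cdot n\cdot(\Lambda m.\Lambda u.\,r\cdot m).$$
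Lemma \ref{basic}(i) gives $r\cdot n\rel A(n)$ for all $n$.

Finally, from a realizer of the premise of $\Exh$ we compute an extender, then the operation $f$ of Theorem \ref{fix}, then $\lfp f$, and then a $Z$ with $\theta(0,Z)$. \qed

We now translate classical proofs into $\HH$, following \cite{ch,avigad,sato}. Formulae of ${\mathcal L}_2$ are taken to be built from atomic ones by $\to$ and $\forall$. Negation is implication of $0=1$, and $\exists$ is $\neg\forall\neg$.

\begin{definition}{\em
Write $|P|$ for $\exists Z\,[\pi(P,Z)]$. Put $\theta^P:=[\theta]\vee|P|$ for atomic $\theta$, and
$$(\varphi\to\psi)^P:=\forall Q\,\bigl((|P|\to|Q|)\wedge\varphi^Q\to\psi^Q\bigr),\qquad(\forall v\,\varphi)^P:=\forall v\,\varphi^P.$$
}\end{definition}

\begin{lemma}\label{trans}
Let $\theta$ be arithmetical or of the form $\forall X\alpha$ with $\alpha$ arithmetical. $\HH$ proves:
\begin{itemize}
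\item[(i)] $|P|\to\varphi^P$ and $(|P|\to|Q|)\wedge\varphi^P\to\varphi^Q$, for every $\varphi$;
\item[(ii)] $\theta^P\leftrightarrow[\theta]\vee|P|$;
\item[(iii)] $(\exists Z\,\theta)^P\leftrightarrow\exists Z\,[\theta]\vee|P|$.
\end{itemize}
Moreover, the $\varphi$ for which $\forall P\,\varphi^P$ is provable in $\HH$, or in $\HH+\Exh$, are closed under classical deduction.
\end{lemma}
\prf (i) is an immediate induction on $\varphi$.

(ii) is proved by induction on $\theta$. From right to left use (i), (H1) and the induction hypothesis. For the converse assume $\theta^P$. By (H2) we may also assume $[\neg\theta]$, and we derive $|P|$. If $\theta$ is $\theta_0\to\theta_1$, we have $[\theta_0]$ and $[\neg\theta_1]$. The first gives $\theta_0^P$, hence $\theta_1^P$, and the second then gives $|P|$. If $\theta$ is $\forall v\,\theta_0$, then (H1) and (H3) give a $v$ with $[\neg\theta_0]$, and $\theta_0^P$ yields $|P|$.

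(iii): Note that $(0=1)^Q\leftrightarrow|Q|$. The direction from right to left follows from (i) and (ii). For the other, use (H1)--(H3) to obtain a problem $Q$ with $|Q|\leftrightarrow\exists Z\,[\theta]\vee|P|$. By (ii) we have $(\forall Z\,\neg\theta)^Q$. As $|P|\to|Q|$, the assumption $(\neg\forall Z\neg\theta)^P$ gives $|Q|$.

The clauses for $\to$ and $\forall$ are those of Kripke semantics, so by (i) they validate minimal logic. By (ii) and (H1) they validate $\neg\neg\theta\to\theta$ for atomic $\theta$. In the present language this yields classical logic. \qed

\begin{theorem}\label{elim}
If $\SAC+\BI\vdash\varphi$, then $\HH\vdash\forall P\,\varphi^P$. If $\PCA+\BI\vdash\varphi$, then $\HH+\Exh\vdash\forall P\,\varphi^P$.
\end{theorem}
\prf Written with free variables, the axioms of $\ACA$ are arithmetical or of the form $\exists X\alpha$. Their translations follow from (H1), (H3) and Lemma \ref{trans}. Consequently parts (ii) and (iii) of that lemma extend to all $\Pi^1_1$ formulae. To validate an implication $\varphi\to\psi$ it suffices to prove $\varphi^P\to\psi^P$ for arbitrary $P$.

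{\em Choice.} Assume $(\forall n\exists Z\,\theta)^P$ with $\theta$ in $\Pi^1_1$. Then $\forall n\,(|P|\vee\exists Z\,[\theta])$. By (H4) and (H5) we get $|P|\vee\exists Y\,[\forall n\,\theta(n,(Y)_n)]$, which gives the translated conclusion.

{\em Bar induction.} Assume $\WF(\prec)^P$ and $\Prog(\prec,\varphi)^P$. The first gives $|P|$, in which case we are done, or $[\WF(\prec)]$. By Lemma \ref{trans}(i),(ii), the formula $\forall m\,([m\prec n]\to\varphi(m)^P)$ implies $(\forall m\,(m\prec n\to\varphi(m)))^P$, and hence $\varphi(n)^P$. So (H6) gives $\forall n\,\varphi(n)^P$.

{\em Comprehension.} Let $\eta$ be $\Pi^1_1$, and let $\chi$ say that $\{n\mid\exists Z\,\eta(n,Z)\}$ exists. It suffices to validate $\neg\neg\chi$, that is, to derive $|P|$ from $(\neg\chi)^P$. Define a $\Pi^1_1$ formula $\theta$, with $P$ as an additional parameter, by
$$\theta(0,Z):\Leftrightarrow\pi(P,Z),\qquad\theta(n+1,Z):\Leftrightarrow\eta(n,Z).$$
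By (\ref{dich}), $\ACA$ proves that $\neg\chi$ makes $\theta$ extendible. Hence $(\theta\mbox{ is extendible})^P$ holds, and Lemma \ref{trans} gives
$$[\Part_\theta(W)\wedge0\notin\dom W]\;\to\;\exists W'\,[\Ext_\theta(W,W')]\vee|P|.$$
In the second case we have a $Z$ with $[\theta(0,Z)]$, and so again a suitable $W'$, with domain $\{0\}$. Thus the premise of $\Exh$ holds. Its conclusion gives $|P|$. \qed

\begin{corollary}\label{witness}
Let $\theta,\eta$ be $\Pi^1_1$. If $\SAC+\BI$ proves $\theta(\vec v\,)\to\exists Z\,\eta(Z,\vec v\,)$, then $\TO$ proves that such a $Z$ can be computed from any $\vec v$ satisfying $\theta$. The same holds for $\PCA+\BI$ and $\TO+\UMID_{\N}$.
\end{corollary}
\prf Apply Theorem \ref{elim} and Lemma \ref{trans} with a problem $P$ that has no solutions. This gives $[\theta]\to\exists Z\,[\eta]$. Now use Theorem \ref{sound}. \qed

\section{Recursion in a $\beta$-model}
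The non-uniform principle $\MID$ cannot be called by a program. We can still apply it once an extender has been computed in $\TO$.

\begin{lemma}\label{acmodels}
$\TO+\MID$ proves that every set belongs to an AC-model.
\end{lemma}
\prf Let $\theta(0,Z)$ say that $Z$ is an AC-model containing $X$, and let $\theta(n+1,Z)$ be $\upsilon(n,Z,X)$. By (\ref{dich}) and Lemma \ref{kondo}, $\SAC+\BI$ proves that $\theta$ is extendible. By Corollary \ref{witness}, $\TO$ proves that $\theta$ has an extender. Now apply $\MID$ and Theorem \ref{fix}. \qed

The next lemma takes the place of Gandy's selection theorem \cite{gandy}. Its proof follows a divergent computation down an infinite path. For this, convergence has to be a set, and as in \cite{lpo} we achieve that by using convergence in a coded model.

\begin{lemma}\label{search}
There is a program $s$ for which $\TO$ proves the following. If $P$ belongs to some AC-model, and every AC-model containing $P$ contains a solution of $P$, then $s\cdot P$ is a solution of $P$.
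\end{lemma}
\prf A {\em state} is a finite sequence of sets $\sigma=(P';Y_0,\ldots,Y_k)$, coded as one set. If $k=\paar{i,c}$, let $Q$ be the set recursive in $Y_i$ with index $c$, or $\emptyset$ if $c$ is not an index of such a set. For a number $n$ and a set $V$ put
\begin{eqnarray*}
\sigma_n&=&(P'\sqcup(Q)_n;\,Y_0,\ldots,Y_k,\HJ(Y_k)),\\
\sigma[V]&=&(P';\,Y_0,\ldots,Y_k,\HJ(Y_k\oplus V)).
\end{eqnarray*}
We define $\sigma\Downarrow Z$ by three rules.
\begin{itemize}
\item[(a)] If some set recursive in $Y_k$ solves $P'$, then $\sigma\Downarrow Z$ for the one with least index.
\item[(b)] If (a) does not apply, $\sigma_n\Downarrow(V)_n$ for all $n$, and $m$ is least such that $(V)_m$ solves $P'$, then $\sigma\Downarrow(V)_m$.
\item[(c)] If (a) does not apply, $\sigma_n\Downarrow(V)_n$ for all $n$, no $(V)_n$ solves $P'$, and $\sigma[V]\Downarrow Z$, then $\sigma\Downarrow Z$.
\end{itemize}
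Formally, $\sigma\Downarrow Z$ says that there is a derivation, that is, a countable well-founded tree labelled in accordance with the rules. Being a derivation is a Suslin property.

By induction on derivations, $\sigma\Downarrow Z$ implies that $Z$ solves $P'$. By Lemma \ref{rec} and the recursion theorem, the rules describe a program $r$. A second induction, using Lemma \ref{basic}(i), shows that if $\sigma\Downarrow Z$, then $r$ applied to any set coding $\sigma$ converges to a set equal to $Z$. Let $s$ run $r$ on the state $(P;P)$. It remains to show that this state has a value.

Fix an AC-model $M$ containing $P$. It is closed under the hyperjump, so $\sigma,V\in M$ implies $\sigma_n,\sigma[V]\in M$. Call a state $\sigma\in M$ {\em divergent} if $M$ contains no derivation of any $\sigma\Downarrow Z$. Rule (a) does not apply to a divergent $\sigma$, and one of the following holds:
\begin{itemize}
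\item[(I)] some $\sigma_n$ is divergent;
\item[(II)] there is a $V\in M$ such that $(V)_n$ solves $(Q)_n$ for all $n$, and $\sigma[V]$ is divergent.
\end{itemize}
Indeed, if (I) fails, $\SAC$ in $M$ gives a $V$ and a sequence of derivations of $\sigma_n\Downarrow(V)_n$ in $M$. By (b), no $(V)_n$ solves $P'$, so each $(V)_n$ solves $(Q)_n$. By (c), $\sigma[V]$ is divergent.

Suppose that $(P;P)$ is divergent. All these conditions are arithmetical in the code of $M$. So, by choosing least indices, we obtain an infinite sequence of divergent states $(P_k;Y_0,\ldots,Y_k)$ with $P_0=Y_0=P$, each arising from the previous one by (I) or (II). Let $M'$ consist of the sets recursive in some $Y_k$. As $\HJ(Y_k)$ is recursive in $Y_{k+1}$, this is a $\beta$-model containing $P$.

No member of $M'$ solves any $P_k$. For such a set would solve $P_l$ and be recursive in $Y_l$ for all large $l$, and then (a) would apply.

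Finally, let $M'\models\forall n\exists Z\,\theta(n,Z)$ with $\theta$ in $\Pi^1_1$. Choose $Q\in M'$ such that the solutions of $(Q)_n$ are the $Z$ with $\theta(n,Z)$. This $Q$ is considered at some step $k$. Alternative (I) was not taken there, since $P_{k+1}$ would then have a solution in $M'$. So (II) was taken, and $V\in M'$ satisfies $\forall n\,\theta(n,(V)_n)$. Hence $M'$ is an AC-model which contains $P$ but no solution of $P$, contrary to the hypothesis.

Therefore $M$ contains a derivation for $(P;P)$. It is a true derivation because $M$ is a $\beta$-model. \qed

\begin{theorem}\label{stab}
$\TO+\MID\vdash\Stab$.
\end{theorem}
\prf Suppose that no AC-model containing $X$ satisfies $\CA(X)$. Let $\theta(0,Z)$ be $0=1$, and let $\theta(n+1,Z)$ be $\upsilon(n,Z,X)$. Given $W$ with $\Part_\theta(W)$, compute the problem $P$ whose solutions are the $W'$ with $\Ext_\theta(W,W')$. An AC-model containing $P$ contains $X$ and $W$. By (\ref{dich}) it satisfies that $\theta$ is extendible, so it contains a solution of $P$. By Lemmas \ref{acmodels} and \ref{search}, $s\cdot P$ is a solution of $P$.

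Thus $\theta$ has an extender. Theorem \ref{fix} and $\MID$ now give a $Z$ with $\theta(0,Z)$, which is absurd. \qed

\section{Emulating classifications in second order arithmetic}
For the converse results, put
$$\BB_1:=\BI+\Stab,\qquad\BB_2:=\PCA+\BI.$$
We shall expand any countable model of $\BB_1$ or $\BB_2$ to a model of $\TO+\MID$ or $\TO+\UMID$, respectively, without changing its sets. Names of classifications are generated as in Feferman's model \cite{fef75}. The ideas of providing names for arbitrary sets, and of exploiting that a classification depends on only finitely many of them, come from \cite{tak,grs,ra99}. Here these names will be assigned generically.

\begin{definition}{\em
Given a well-order $R$ and sets $X_r$ for $r$ in its field, let $X_{<r}$ be the union of the $X_{r'}$ with $r'$ below $r$. The sequence is {\em terminating}, with {\em result} $X_{<t}$, if $R$ has a last element $t$ and $t$ is the only $r$ with $X_r\subseteq X_{<r}$. It is an {\em iteration} of a function $F$ if $X_r=F(X_{<r})$ for all $r$.
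}\end{definition}

If $A$ is the result of a terminating iteration of a monotone $F$, then $F(A)\subseteq A$. By induction along $R$, $A$ is also contained in every $B$ with $F(B)\subseteq B$.

\begin{lemma}\label{iter}
$\SAC+\BI+\CA(X)$ proves that a total monotone function $F$ on sets whose graph is $\Sigma^1_2$ in $X$ has a terminating iteration.
\end{lemma}
\prf Iterations along a given well-order are unique. They exist by bar induction, using $\SAC$ to collect the iterations along shorter segments. Being an iteration of $F$ is $\Sigma^1_2$ in $X$. So the numbers that occur in some iteration form a set $I$. For each $n\in I$ choose a well-order $R_n$ along which $n$ occurs, and iterate along $\sum_{n\in I}R_n$ followed by a last point $t$. By comparability, $X_t\subseteq I\subseteq X_{<t}$. Cut the iteration off at the first $r$ with $X_r\subseteq X_{<r}$. \qed

The objects of our model will be the natural numbers, with Kleene application $\{f\}(x)$ and the usual interpretation of the applicative constants. The constant $\N$ denotes the sequence code $\paar{1}$. The comprehension constant of the $n$-th elementary formula $\varphi_n$ and the constants ${\mathbf j}$, ${\mathbf i}$, $\lfp$ denote indices of the maps
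$$z\mapsto\paar{2,n,z},\quad(a,f)\mapsto\paar{3,a,f},\quad(a,b)\mapsto\paar{4,a,b},\quad f\mapsto\paar{5,f}.$$
In this section angle brackets denote an injective coding of finite sequences. Elementary formulae now become arithmetical, so their truth is uniformly $\Delta^1_1$.

\begin{definition}{\em
An {\em assignment} $p$ is a finite function from numbers to sets, coded as a set. Two assignments are {\em compatible} if they agree on their common domain. The relation $p\vdash a:A$, read ``$a$ has the $p$-value $A$'', is given by the following rules. Rule (5) is used in $\BB_2$ only.
\begin{itemize}
\item[(0)] $p\vdash\paar{0,k}:p(k)$, for $k$ in the domain of $p$.
\item[(1)] $p\vdash\paar1:\N$.
\item[(2)] If $p\vdash a_i:A_i$ for all $i$, then $p\vdash\paar{2,n,(\vec b,\vec a\,)}:\{x\mid\varphi_n(x,\vec b,\vec A\,)\}$.
\item[(3)] If $p\vdash a:A$, and $p\vdash\{f\}(x):B_x$ for all $x\in A$, then
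$$p\vdash\paar{3,a,f}:\{(x,y)\mid x\in A\wedge y\in B_x\}.$$
\item[(4)] If $p\vdash a:A$ and $p\vdash b:B$, and $C$ is the accessible part of $B$ on $A$, then $p\vdash\paar{4,a,b}:C$.
\item[(5)] Let $(X_r)$ be a terminating sequence with result $A$, and let $l$ exceed all numbers in the domain of $p$. If
$$p[k\mapsto X_{<r}]\vdash\{f\}(\paar{0,k}):X_r$$
for all $r$ and all $k\ge l$, then $p\vdash\paar{5,f}:A$.
\end{itemize}
As before, $p\vdash a:A$ means that there is a countable well-founded derivation, and being a derivation is a Suslin property.
}\end{definition}

\begin{lemma}\label{values}
The following are provable in $\BB_1$ and, apart from (ii), in $\BB_2$.
\begin{itemize}
\item[(i)] If $p,q$ are compatible, $p\vdash a:A$ and $q\vdash a:A'$, then $A=A'$.
\item[(ii)] If $p\vdash a:A$, then every AC-model containing $p$ contains a derivation of this.
\item[(iii)] The relation $\vdash$ is closed under the rules. In (3) it suffices that $\{f\}(x)$ has some $p$-value for each $x\in A$.
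\item[(iv)] If $p\subseteq q$ and $p\vdash a:A$, then $q\vdash a:A$.
\item[(v)] If $p,q$ are compatible, $p\vdash a:A$ and $q\vdash a:A$, then $p\cap q\vdash a:A$.
\end{itemize}
\end{lemma}
\prf Except in (iii), we use bar induction on the derivation of $p\vdash a:A$. Note that $a$ determines the last rule.

(i): Only rule (5) needs comment. Let $(X_r)$ and $(X'_r)$ be the two sequences. We may identify one of the well-orders with an initial segment of the other. If $X_{<r}=X'_{<r}$, then for large $k$ the assignments $p[k\mapsto X_{<r}]$ and $q[k\mapsto X'_{<r}]$ are compatible, so $X_r=X'_r$ by the induction hypothesis. Hence the sequences agree on the shorter order. As both are terminating, they coincide.

(ii): Without rule (5), the assignment is the same throughout a derivation. An AC-model $M$ is closed under the operations in (2) and (4), being a $\beta$-model of $\OCA$. In case (3), all premises have derivations in $M$, and $\SAC$ in $M$ collects such derivations into a sequence. By (i) their values are the given sets $B_x$.

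(iii): We have to collect derivations of the premises. In $\BB_2$ use $\SAC$. In $\BB_1$ use (ii) and $\SAC$ in an AC-model containing $p$.

(iv): Apply the induction hypothesis to the premises and use (iii). In rule (5), first increase $l$ beyond the domain of $q$.

(v): By (i) and its proof, the last inferences of the two derivations involve the same names and values. Apply the induction hypothesis and (iii). In rule (5) take the larger of the two bounds $l$, and note that $p[k\mapsto X]\cap q[k\mapsto X]=(p\cap q)[k\mapsto X]$ for $k\ge l$. \qed

\begin{theorem}\label{upper}
Every ${\mathcal L}_2$ sentence provable in $\TO+\MID$ is provable in $\BB_1$. Every ${\mathcal L}_2$ sentence provable in $\TO+\UMID$ is provable in $\BB_2$.
\end{theorem}
\prf Let $\MMo$ be a countable model of $\BB_1$ or $\BB_2$, not necessarily an $\omega$-model. Numbers, sets and the relation $\vdash$ are understood in the sense of $\MMo$.

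A {\em condition} is a pair $(p,l)$, where $p$ is an assignment whose domain lies below $l$. The condition $(q,l')$ extends $(p,l)$ if $l\le l'$ and $p$ is the restriction of $q$ to the numbers below $l$. Let $G$ be a filter meeting all dense classes of conditions that are definable in $\MMo$ with parameters.

The structure $\MMo[G]$ has the objects and the application described above. A number $a$ is a classification with extension $A$ if $p\vdash a:A$ for some $(p,l)\in G$. This is well defined by Lemma \ref{values}(i). The relation $p\vdash a:A$ is definable and persists under extension of conditions. So, as usual, the forcing relation for each formula is definable in $\MMo$, and a statement holds in $\MMo[G]$ iff some member of $G$ forces it.

All extensions are sets of $\MMo$. By genericity, every set of $\MMo$ is the extension of $\paar{0,k}$ for arbitrarily large $k$. Hence $\MMo$ and $\MMo[G]$ satisfy the same ${\mathcal L}_2$ sentences. By the completeness theorem, it remains to verify the axioms in $\MMo[G]$. The main point is that
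\begin{equation}\label{support}
\mbox{if $(p,l)$ forces that $a$ is a classification, then $a$ has a $p$-value.}
\end{equation}
To see this, take $(q,l')$ extending $(p,l)$ such that $a$ has a $q$-value. The condition $(p,l')$ also extends $(p,l)$, so it has an extension $(q',l'')$ such that $a$ has a $q'$-value. Now $q$ and $q'$ are compatible and $q\cap q'=p$. So Lemma \ref{values}(i),(v) applies.

{\em The axioms of $\TO$.} Elementary comprehension and the closure of accessible parts hold by rules (2) and (4). For join, let $(p,l)\in G$ force that $a$, and $fx$ for all $x\in a$, are classifications. By (\ref{support}), $a$ has a $p$-value $A$, and $\{f\}(x)$ has a $p$-value for each $x\in A$. Now use Lemma \ref{values}(iii).

For induction on an accessible part $C$, let $c\in G$ give values to the two classifications involved and force that the formula $\varphi$ is closed. If $x\in C$ and $c$ forces $\varphi(y)$ for all predecessors $y$ of $x$, then $c$ forces $\varphi(x)$. The relation is well-founded on $C$, which is closed under predecessors. So bar induction in $\MMo$ shows that $c$ forces $\varphi(x)$ for all $x\in C$. Induction on $\N$ is verified in the same way.

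{\em Fixed points.} Let $(p,l)\in G$ force that $f$ is a monotone operation. For $k\ge l$ and any set $X$, the condition $(p[k\mapsto X],k+1)$ forces that $\{f\}(\paar{0,k})$ is a classification. By (\ref{support}) there is a unique set $F_k(X)$ with
$$p[k\mapsto X]\vdash\{f\}(\paar{0,k}):F_k(X).$$
Let $k,k'\ge l$ be distinct and $X\subseteq X'$. Some extension of $(p,l)$ assigns $X$ to $k$ and $X'$ to $k'$. As it forces monotonicity, $F_k(X)\subseteq F_{k'}(X')$. Hence all the $F_k$ are one and the same monotone function $F$. In $\MMo[G]$, if $b$ has extension $X$, then so does some $\paar{0,k}$ with $k\ge l$. Since $f$ is monotone, $fb$ then has extension $F(X)$.

If $\MMo\models\BB_2$, the graph of $F$ is $\Sigma^1_2$ in $p$, and Lemma \ref{iter} gives a terminating iteration of $F$, with result $A$ say. By rule (5), $p\vdash\paar{5,f}:A$. So $\lfp f$ is a least fixed point of $f$.

If $\MMo\models\BB_1$, use $\Stab$ to find an AC-model $M$ containing $p$ and satisfying $\CA(p)$. By Lemma \ref{values}(ii), $M$ is closed under $F$, and the restriction of $F$ to $M$ is defined in $M$ by a formula that is $\Sigma^1_2$ in $p$. By Theorem \ref{facts}(iv), Lemma \ref{iter} holds in $M$. The terminating iteration it provides is one in $\MMo$ as well, because $M$ is a $\beta$-model. Any name of its result is a least fixed point of $f$. \qed

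We can now answer Feferman's question.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] $\TO+\MID$ and $\BI+\Stab$ prove the same ${\mathcal L}_2$ sentences.
\item[(ii)] $\TO+\UMID_{\N}$, $\TO+\UMID$ and $\PCA+\BI$ prove the same $\Pi^1_3$ sentences.
\end{itemize}
\end{theorem}
\prf (i) follows from Lemma \ref{basic} and Theorems \ref{stab} and \ref{upper}.

(ii): A $\Pi^1_3$ sentence has the form $\forall X\exists Z\,\eta$ with $\eta$ in $\Pi^1_1$. If $\PCA+\BI$ proves it, then so does $\TO+\UMID_{\N}$ by Corollary \ref{witness}, and hence so does $\TO+\UMID$. Theorem \ref{upper} closes the circle. \qed

\begin{corollary}
$\TO+\MID$ proves the consistency of $\SAC+\BI$ with parameter-free $\Pi^1_2$ comprehension. $\PCA_0$ proves the consistency of $\TO+\MID$.
\end{corollary}
\prf The first claim follows from $\Stab$ with $X=\emptyset$ and Theorem \ref{facts}(iv). For the second, argue in $\PCA_0$. Lemma \ref{kondo}, applied to the join of $X$ and $\{n\mid\exists Z\,\upsilon(n,Z,X)\}$, gives an AC-model of $\CA(X)$. So $\Stab$ holds. Being $\Pi^1_3$, it also holds in any model provided by Lemma \ref{kondo}, and such a model therefore satisfies $\BB_1$. The proof of Theorem \ref{upper}, which concerns countable structures only, turns it into a model of $\TO+\MID$. \qed

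\begin{remark}{\em
Theorem \ref{fix} accepts any fixed point. Hence Theorem \ref{main} remains true if the three principles are weakened to assert only that $fY$ and $Y$ have the same elements.

The upper bounds of Theorem \ref{upper} apply also to $\TO$ with intuitionistic logic. Our lower bounds use excluded middle, already in Lemma \ref{rec}(iii), and we make no claim about the exact strength of the intuitionistic theories.
}\end{remark}

\begin{thebibliography}{99}
\bibitem{avigad} J. Avigad: {\em Interpreting classical theories in constructive ones}. J. Symbolic Logic 65 (2000) 1785--1812.
\bibitem{ch} T. Coquand, M. Hofmann: {\em A new method for establishing conservativity of classical systems over their intuitionistic version}. Math. Structures Comput. Sci. 9 (1999) 323--333.
\bibitem{fef75} S. Feferman: {\em A language and axioms for explicit mathematics}. In: Algebra and Logic, Lecture Notes in Math. 450 (Springer, 1975) 87--139.
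\bibitem{fef82} S. Feferman: {\em Monotone inductive definitions}. In: The L.E.J. Brouwer Centenary Symposium (North-Holland, 1982) 77--89.
\bibitem{gandy} R.O. Gandy: {\em General recursive functionals of finite type and hierarchies of functions}. Ann. Fac. Sci. Univ. Clermont-Ferrand 35 (1967) 5--24.
\bibitem{grs} T. Gla{\ss}, M. Rathjen, A. Schl\"uter: {\em On the proof-theoretic strength of monotone induction in explicit mathematics}. Ann. Pure Appl. Logic 85 (1997) 1--46.
\bibitem{hk} L.A. Harrington, A.S. Kechris: {\em On monotone vs.\ nonmonotone induction}. Bull. Amer. Math. Soc. 82 (1976) 888--890.
\bibitem{ra96} M. Rathjen: {\em Monotone inductive definitions in explicit mathematics}. J. Symbolic Logic 61 (1996) 125--146.
\bibitem{ra98} M. Rathjen: {\em Explicit mathematics with the monotone fixed point principle}. J. Symbolic Logic 63 (1998) 509--542.
\bibitem{ra99} M. Rathjen: {\em Explicit mathematics with the monotone fixed point principle. II: Models}. J. Symbolic Logic 64 (1999) 517--550.
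\bibitem{lpo} M. Rathjen: {\em Constructive Zermelo-Fraenkel set theory and the limited principle of omniscience}. Ann. Pure Appl. Logic 165 (2014) 563--572. arXiv:1302.3037.
\bibitem{ra16} M. Rathjen: {\em Proof theory of constructive systems: inductive types and univalence}. arXiv:1610.02191 (2016).
\bibitem{sato} K. Sato: {\em A new model construction by making a detour via intuitionistic theories II: Interpretability lower bound of Feferman's explicit mathematics $T_0$}. Ann. Pure Appl. Logic 166 (2015) 800--835.
\bibitem{SOSA} S.G. Simpson: {\em Subsystems of Second Order Arithmetic}, second edition (Cambridge University Press, 2009).
\bibitem{tak} S. Takahashi: {\em Monotone inductive definitions in a constructive theory of functions and classes}. Ann. Pure Appl. Logic 42 (1989) 255--297.
\bibitem{tup01} S. Tupailo: {\em Realization of analysis into explicit mathematics}. J. Symbolic Logic 66 (2001) 1848--1864.
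\bibitem{tup04} S. Tupailo: {\em On the intuitionistic strength of monotone inductive definitions}. J. Symbolic Logic 69 (2004) 790--798.
\end{thebibliography}

\end{document}
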